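# SINGULARITIES OF THE SUSCEPTIBILITY INSIDE THE UNIT CIRCLE WHEN THE STABLE DIMENSION EXCEEDS 1/2.

Claude

*Autonomous unpublished manuscript*

*Abstract. The susceptibility $\Psi(z)$ of an SRB measure is a power series whose value at $z=1$ is the formal linear response. Ruelle has argued that stable-unstable tangencies give $\Psi$ no singularity in $|z|\le1$ once the stable dimension $d$ exceeds $1/2$. We prove that this is false. We construct diffeomorphisms with an exponentially mixing SRB measure, quadratic tangencies and arbitrarily large $d$, for which $\Psi$ has radius of convergence $e^{-L/2}<1$, where $L$ is the rate of expansion along the orbits of tangencies. The tangencies are spread over a set of dimension as close to 1 as we like. We also solve Ruelle's model of a pile of tangencies in general position. The optimal bound on the radius of convergence is then $e^{(d-1)L/2}$, so that the critical dimension is 1.*

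## 0. Introduction.

Consider a diffeomorphism $f$ of a compact manifold, with an SRB measure $\rho$. A smooth vector field $X$ and a smooth function $A$ define the *susceptibility*
$$\Psi(z)=\sum_{n\ge0}\Psi_nz^n,\qquad \Psi_n=\int\rho(dp)\,X(p)\cdot\partial_p(A\circ f^n).\tag1$$
On a mixing Axiom A attractor the radius of convergence $r(\Psi)$ exceeds 1, and $\Psi(1)$ is the derivative of $\rho(A)$ in the direction $X$ [10].

Ruelle [11] studied heuristically the effect of tangencies between stable and unstable manifolds. Let $d$ be the dimension of $\rho$ in the stable direction, and $L$ the rate of expansion along forward orbits of tangencies. He predicted that the contribution of the tangencies has radius of convergence
$$\exp\Big[-\frac{1/2-d}{1-d}L\Big]\quad\text{if }d<\tfrac12,\qquad\text{at least }\ \exp[(d-\tfrac12)L]\quad\text{if }d\ge\tfrac12.\tag2$$
The argument was revised in [12], where $\Psi(1)$ is conjectured to converge for generic exponentially mixing systems with $d>1/2$, or possibly $d>3/2$. The proposed mechanism is the following. The tangencies project along the stable direction to a measure $\gamma$. If $\gamma(I)\le C|I|^{\bar d}$ for all intervals $I$, with $\bar d>1/2$, the inverse square root spikes created by the folds add up to a Hölder density.

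We know of no earlier rigorous determination of $r(\Psi)$ for a diffeomorphism with quadratic tangencies.¹ Our first result shows that the above mechanism does not suffice.

**Theorem 1.** *Given an integer $k\ge3$ and numbers $\bar d<1$, $d_0<\infty$, there is a $C^k$ diffeomorphism $f$ of a sphere, with an invariant probability $\rho$, such that:*

*(a) $\rho$ is an SRB measure with one positive Lyapunov exponent, the others being negative. It is exponentially mixing for Hölder functions, and $d\ge d_0$.*

*(b) Almost every unstable manifold has quadratic tangencies with stable manifolds, and the angle between the stable and unstable directions has essential infimum 0. The forward orbits of these tangencies have a common expansion rate $L>0$. Their projection $\gamma$ satisfies $\gamma(I)\le C|I|^{\bar d}$.*

*(c) There are $C^\infty$ data $X,A$ with $C^{-1}e^{nL/2}\le\Psi_n\le Ce^{nL/2}$ for large $n$. Thus $r(\Psi)=e^{-L/2}<1$, and the series $\Psi(1)$ diverges. For Baire generic $(X,A)$ we have $r(\Psi)\le e^{-L/2}$.*

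The tangencies in Theorem 1 are not recurrent, so one may ask whether (2) holds in general position. It does not, even in the constant coefficient model from which it was derived. In that model the unstable manifolds are parabolas $x=v\cdot\xi+y^2$, where $\xi\in\mathbf R^s$ is distributed according to a compactly supported transverse probability $\gamma$. The dynamics multiplies $x$ by $\lambda=e^L$. With $A$ smooth of period 1, and $\chi\in C_c^\infty(\mathbf R)$ real with $\chi(0)\ne0$, the contribution $\Psi^v$ of this pile has coefficients
$$\Psi^v_n=\int\gamma(d\xi)\int dy\,\chi(y)\,\lambda^nA'\big(\lambda^n(v\cdot\xi+y^2)\big).\tag3$$

**Theorem 2.** *(a) If $\gamma$ gives mass at most $C\ell^d$ to every ball of radius $\ell$, then $r(\Psi^v)\ge e^{(d-1)L/2}$ for Lebesgue almost every $v$.*

*(b) For each $d\in(0,1)$ there is a $\gamma$ on $\mathbf R$, giving mass comparable to $\ell^d$ to balls of radius $\ell\le1$ centered on its support, such that $r(\Psi^v)=e^{(d-1)L/2}$ for $A=\cos2\pi x$ and almost every $v$.*

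Section 1 contains a simple example. Theorem 1 is proved in Sections 2–6, and Theorem 2 in Section 7.²

¹ For noninvertible unimodal maps see [5], [1], [2]. For the Hénon map there is numerical evidence [4]. For Lozi maps, Wormell [15] proves convergence of $\Psi(1)$ assuming a conditional mixing property, which she relates to Fourier decay of transverse measures in [14].

² Misiurewicz [9] embedded the inverse limit of a map with a critical point in a diffeomorphism. Section 4 has a similar aim, with control of the derivative. The coupling in Section 3 follows the scheme of Young [16]. Section 7 uses the energy method for projections [8], and random Cantor sets in the spirit of [3].

## 1. Example: a surface diffeomorphism.

Section 2 of [11] asks whether, on a surface, exponents with $\lambda_+/|\lambda_-|\ge1/2$ force $r(\Psi)\ge1$. A variant of the blow-up of Katok and Lewis [6] shows that they do not.

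Let $S$ be an automorphism of the 2-torus given by a symmetric matrix with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Take polar coordinates $(R,\vartheta)$ at 0, replace 0 by the circle $R=0$, and use $s=R^\beta$ as normal coordinate, with $\beta>2$. Near the circle, $S$ becomes $(s,\vartheta)\mapsto(s|Su_\vartheta|^\beta,\vartheta')$, where $u_\vartheta$ is the unit vector of angle $\vartheta$. It extends by reflection to a $C^\infty$ diffeomorphism $f$ of the doubled surface. Lebesgue measure of the torus gives an SRB measure $\rho$ on one half, with exponents $\pm\log\lambda$ and density $\beta^{-1}s^{2/\beta-1}$ near the circle.

Take $X=\zeta(s)\partial_s$, where $\zeta\ge0$ is a bump function equal to 1 near 0. Let $A\ge0$ vanish near the circle and be positive on a disc centered on the unstable line of 0. Then $A\circ f^n=0$ for $R\le\lambda^{-n}/C$, and integration by parts gives
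$$\Psi_n=(1-2/\beta)\int\zeta\,R^{-\beta}\,A\circ f^n\,d\rho+O(1)\le C\lambda^{n(\beta-2)}.$$
The $n$-th preimage of the disc contains an area at least $\lambda^{-2n}/C$ within $R\le C\lambda^{-n}$. This gives a lower bound of the same order. Hence $r(\Psi)=\lambda^{2-\beta}<1$, although $\lambda_+=|\lambda_-|$.

Here the singularity comes from an invariant circle. We now produce one from quadratic folds.

## 2. A folded solenoid.

Let $N=2^m$, with $m\ge4(k+3)$ large. The letter $K$ denotes constants independent of $N$. Constants $C<\infty$ and $\theta<1$ may depend on $N$ and on the parameter $\eta$ of Section 4, but not on the parameter $\nu$ introduced there. All of them may change from line to line.

For $x\in[0,1]$ and a sequence $\omega=(\omega_1,\omega_2,\dots)$ of base $N$ digits, put $y_0=x$, $y_j=(y_{j-1}+\omega_j)/N$, and
$$Z_\omega(x)=\sum_{j\ge1}4^{1-j}g(y_j),\qquad g(x)=(e^{2\pi i2^lx})_{0\le l<m}\in\mathbf C^m.$$
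We use the maximum norm. If distinct points of the circle $\mathbf T$ satisfy $Nx=Nx'$, then $2^l(x-x')=1/2$ mod 1 for some $l<m$, so that $|g(x)-g(x')|=2$. Therefore, if $\omega$ and $\omega'$ first differ at index $n$,
$$4^{1-n}\le|Z_\omega(x)-Z_{\omega'}(x)|\le3\cdot4^{1-n}.\tag4$$
The points $(x,Z_\omega(x))$, also written $(x,\omega)$, form a solenoid $\Sigma\subset\mathbf T\times\mathbf C^m$.

On $J=[\frac12,\frac12+\frac1N]$ we use the coordinate $t=N(x-\frac12)$. Fix a smooth family of maps $p_c:[0,1]\to[0,1]$, independent of $N$, for $c$ in a neighborhood of $[\frac18,\frac14]$. We require that $p_c$ be the identity near 0 and 1, and have exactly two critical points, near which
$$p_c(t)=c+\tfrac12-(t-\tfrac13)^2,\qquad p_c(t)=c+(t-\tfrac23)^2.$$
Let $P_c:\mathbf T\to\mathbf T$ be $p_c$ on $J$ and the identity elsewhere. Choose a closed interval $J_0\subset\operatorname{int}J$, mapped into itself by all $P_c$, whose interior contains the support of $P_c-\mathrm{id}$. Put $T_c=NP_c$ mod 1, and define $F:\Sigma\to\Sigma$ by
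$$F(x,\omega)=\big(T_{c(\omega)}x,\ (\lfloor Nx\rfloor,\omega_1,\omega_2,\dots)\big),\qquad c(\omega)=\sum_{i\ge1}\Big[\frac N8+\Big(\omega_{2i}\bmod\frac N8\Big)\Big]N^{-i}.$$
Thus $F$ folds each arc of $\Sigma$ over $J$, by an amount depending on the arc, and then applies the usual solenoid map. We write $x_n$ for the $x$-coordinate at time $n$, and often omit the subscript $c$.

Let $\Theta$ be the set of numbers whose digits all lie in $[N/8,N/4)\cup[5N/8,3N/4)$. It contains the critical values $c(\omega)$ and $c(\omega)+\frac12$. It is invariant under $x\mapsto Nx$, and its distance from $J$ exceeds $1/16$. *The critical orbits therefore never return to $J$.*

A point of $J$ first returns to $J$ at time $\tau$ when $p_c(t)$ lies in an $N$-adic interval $\Gamma$ of length $N^{-\tau}$ whose last digit, and no other, is $N/2$. We have $\operatorname{dist}(\Gamma,\Theta)\ge N^{1-\tau}/16$. A *branch* $a$ consists of such a $\Gamma$ and one of the three laps of $p_c$ whose image contains $\Gamma$. It defines an inverse of the return map on all of $[0,1]$, namely
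$$h(t)=h_{a,c}(t)=p_c^{-1}(\min\Gamma+N^{-\tau}t).$$
At distance $u$ from the critical values, $|(p_c^{-1})'|\le Ku^{-1/2}$. The derivatives of order $j=1,2$ of $\log|(p_c^{-1})'|$, in the variable or in $c$, are at most $Ku^{-j}$. For large $N$ this gives
$$|h'|\le2^{-\tau-1},\qquad|(\log|h'|)'|\le\tfrac14,\qquad|(\log|h'|)''|\le\tfrac14,\tag5$$
$$|p_c'\circ h|\ge N^{-\tau/2}/K.\tag6$$
If $|c-c'|\le N^{-\tau}$, then $a$ is also a branch for $c'$, and
$$\|h_{a,c}-h_{a,c'}\|_{C^1}+\big\|\log|h'_{a,c}|-\log|h'_{a,c'}|\big\|_{C^1}\le KN^\tau|c-c'|.\tag7$$

## 3. The invariant measure.

Let $\hat\Sigma$ be the space of backward orbits $(\xi_{-j})_{j\ge0}$ of $F$, with the metric $\sum2^{-j}|\xi_{-j}-\xi'_{-j}|$. A backward orbit with $x_0\in J$ contains no critical point. It can be continued, with the same digits and branches, to all $x_0\in J$. We call the resulting arc a *leaf*. By (5), $|\partial x_{-j}/\partial x_0|\le2^{-j}$ along a leaf.

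A *standard measure* is a probability $\mu$ on a leaf, with a density $\sigma(t)$ such that $(\log\sigma)'$ is bounded by 1 and is 1-Lipschitz. By (5), conditioning $\mu$ on a branch and applying $F^\tau$ gives a standard measure. Let $a_*$ be the branch with $\Gamma=J$ on the first lap. It has $\tau=1$ and $\mu(a_*)\ge1/C$.

**A. Domination.** On an arc $\{(x,\omega):0\le x<1\}$ of $\Sigma$, consider the *flat* measure $dx$ and the *spikes* $|x-\vartheta|^{-1/2}dx$, $\vartheta\in\Theta$. A measure has *weight* $(\alpha,\beta)$ if it is bounded by a superposition of flat measures with total coefficient $\alpha$ and spikes with total coefficient $\beta$. Restricting to $I_i=[i/N,(i+1)/N)$ and applying $F$ gives the following weights:

- flat, $i\ne N/2$: $(1/N,0)$;
- flat or spike, $i=N/2$: $(0,K/N)$;
- spike with $\vartheta\in I_i$: $(0,N^{-1/2})$;
- spike, any other $i$: $(\alpha_i,0)$, where $\alpha_i=N^{-1}\operatorname{dist}(\vartheta,I_i)^{-1/2}$.

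Since $\vartheta$ is at least $1/(8N)$ away from the ends of its own interval, $\alpha_i\le KN^{-1/2}$ and $\sum\alpha_i\le K$. We draw two conclusions.

(i) A step which avoids $J$ sends $(\alpha,\beta)$ to $((1-1/N)\alpha+K\beta,\,N^{-1/2}\beta)$. In particular, for standard $\mu$,
$$\mu(\tau>n)\le C\theta^n.\tag8$$

(ii) An unrestricted step leads to a flat weight at most $K(\alpha+\beta)$ and a spike weight at most $KN^{-1/2}(\alpha+\beta)$. If it is followed by a step with prescribed digit, the two steps multiply $\alpha+\beta$ by at most $K/N$.

**B. Coupling.** *Start a standard measure $\mu$ at time $-j\le0$ and another, $\mu'$, at time 0. They can be coupled so that, at time $n$, the two points are within $C\theta^n$ of each other except with probability $C\theta^n$. The constants do not depend on $j,\mu,\mu'$.*

A point of a leaf is determined by its sequence of branches, so it suffices to couple these sequences. Say that two standard measures, present at the same time, are at *level* $l$ if their first $l$ digits $\omega_i$ agree and $|(\log\sigma-\log\sigma')'|\le2^{-l}$. Then $|c-c'|\le N^{-\lfloor l/2\rfloor}$.

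If $l\ge8$ and $\tau\le l/4$, the right side of (7) is at most $8^{-l}$, for $N$ large. Such a branch is therefore common to both measures, and its two probabilities have ratio $1+O(2^{-l})$. After it, the logarithmic derivatives of the densities differ by at most $2^{-l-\tau-1}+3\cdot8^{-l}\le2^{-l-\tau}$. The new level is thus $l+\tau$.

By (8), we can make both copies take the same branch with $\tau\le l/4$, except with probability $C\theta^l$. Fix $l_0\ge8$ with $\sum_{l\ge l_0}C\theta^l\le1/2$. An attempt starting at level $l_0$ then succeeds forever with probability at least $1/2$. The level increases by the elapsed time, so a failed attempt has a duration with exponential tail. After a failure, each copy is again standard at its next return.

Before each attempt, run the copies independently. The time $Y$ that a copy must wait for its next return decreases by 1 at each step, and is renewed with the uniform tail (8). For $b>1$ close to 1, the conditional expectation of $b^Y+b^{Y'}$ after one step is therefore at most $b^{-1}(b^Y+b^{Y'})+C$. So $Y$ has an exponential tail uniformly in time, and $(Y,Y')$ reaches a fixed bounded set in a time with exponential tail. From that set, with probability at least $1/C$, both copies repeat $a_*$ until they are together at level $l_0$. By (5) and (7) this takes a bounded time.

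A geometric number of such trials has a total duration with exponential tail. Hence so does the starting time $n_0$ of the successful attempt. At a later return, of level $l$, (5) and (7) give
$$|t-t'|\le\tfrac14|t_{\rm next}-t'_{\rm next}|+8^{-l},$$
so that $|t-t'|\le2\cdot8^{-l}$. Between returns, the $x$-coordinates are closer than the $t$-coordinates at the next return, and the digits agree. The distance at time $n$ is thus at most $C\theta^{n-n_0}$. This proves the claim.

**C. The measure $\rho$.** By **B**, $F^n\mu$ converges to an invariant probability $\rho$ on $\hat\Sigma$. On Lipschitz functions the convergence is exponential, uniformly in $\mu$.

The open set of orbits avoiding $J$ at times $1,\dots,n$ has $\rho$-measure at most $C\theta^n$. So almost every orbit visits $J$, and $\rho(x_0\in\partial J)=0$. Each $F^n\mu$ restricted to $J$ is a superposition of standard measures, and these form a compact set. Hence *$\rho$ restricted to $J$ is a superposition of standard measures.*

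For Lipschitz $\varphi,\varphi'$, write
$$\rho(\varphi\cdot\varphi'\circ F^n)=\lim_{j\to\infty}\mu(\varphi\circ F^j\cdot\varphi'\circ F^{j+n}).$$
Condition on the branches up to the first return after time $j+n/2$. This determines $\varphi\circ F^j$ within $C2^{-n/2}$. The return occurs before $j+3n/4$ except with probability $C\theta^n$, and the conditional measure is then standard. So $\rho$ is exponentially mixing for Lipschitz functions, and by approximation for Hölder functions.

Finally, Kac's formula gives $\rho=\sum_{j\ge0}F^j(\rho|\{x_0\in J,\tau>j\})$. By (i), the projection of $\rho$ to $\Sigma$ has finite weight. By (ii) and invariance,
$$\rho\{\omega_2,\omega_4,\dots,\omega_{2l}\text{ have prescribed values}\}\le C(K/N)^l.\tag9$$

## 4. Realization by a diffeomorphism.

We use Whitney's extension theorem in the following form ([13], Chapter VI). Let each point $a$ of a compact subset of a Euclidean space carry a polynomial $R_a$ of degree at most $j$. Suppose that, for $|\alpha|\le j$,
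$$|\partial^\alpha R_a(a)|\le b,\qquad|\partial^\alpha(R_a-R_{a'})(a')|\le b\,|a-a'|^{j+1-|\alpha|}.$$
Then some $C^j$ function of norm $O(b)$ has Taylor polynomial $R_a$ at every $a$.

**A. Extending the fold.** For $x\in J$ put $H_\omega(x)=Z_\omega(P_{c(\omega)}x)-Z_\omega(x)$. The derivatives of the $j$-th term of $Z_\omega$ are $O(N^{-j})$. So if $\omega,\omega'$ first differ at index $n$,
$$|c(\omega)-c(\omega')|+\|H_\omega-H_{\omega'}\|_{C^{k+3}}\le CN^{-n/2}\le C4^{-n(k+3)}.$$
By (4), the two arcs are at least $4^{-n}/C$ apart. Whitney's theorem therefore applies to the jets of $(x,Z)\mapsto c(\omega)$ and $(x,Z)\mapsto H_\omega(x)$. It gives $C^{k+2}$ extensions $c(x,Z)$ and $H(x,Z)$, with $Dc=0$ and $\partial_ZH=0$ on $\Sigma$.

Add a real variable $s$, which will record the lap. Write $q=(x,Z,s)$, $P=P_{c(x,Z)}$, and let $P'$ be the derivative at fixed $c$. Define
$$Qq=\big(Px,\ Z+H,\ P'(x)s+x-Px\big),\qquad Sq=(Nx,\ Z/4+g(x),\ \eta s),\qquad G=S\circ Q.$$
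Using cutoffs, we may assume that $Q$ is defined everywhere and is the identity unless $x\in J_0$. The map $S$ is an embedding on $|Z|\le2$.

Take $\eta>0$ small, depending on $N$. Each backward orbit of $F$ lifts uniquely to a backward orbit of $G$ with $|s|\le\eta$. Let $\Omega$ be the compact set of points on these orbits. On $\Omega$, the matrix $DG$ is triangular, with diagonal entries $T'=NP'$, $1/4$, $\eta P'$. It sends $\delta x$ to $T'\delta x$.

**B. Inverse branches.** *Along a backward orbit in $\Omega$ with $x_0\in J$, the inverse branches $G^{-i}$, $i\le n$, are defined on the ball of radius $C^{-n}$ about $q_0$, with $C^{k+1}$ norms at most $C^i$. Every backward orbit in $\Omega$ ending in this ball follows these branches for $n$ steps.*

For $q\in\Omega$ put $\kappa=\min(1,|P'(x)|)$, and suppose $\kappa>0$. Then $\|DG(q)^{-1}\|\le C\kappa^{-2}$. So $G$ is injective within $\kappa^2/C$ of $q$, and has an inverse branch within $\kappa^4/C$ of $Gq$, with $C^{k+1}$ norm at most $(C/\kappa)^C$. We claim that, for $\tilde q\in\Omega$,
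$$\varepsilon=|G\tilde q-Gq|\le\kappa/C\quad\Longrightarrow\quad|\tilde q-q|\le C\varepsilon\kappa^{-2}.$$

Since $S$ is an embedding, $|Q\tilde q-Qq|\le C\varepsilon$. If $x$ or $\tilde x$ is outside $J$, then $Q$ fixes both points and the claim follows. Otherwise (4) gives $|\tilde c-c|\le C\varepsilon$, and hence $|P_c\tilde x-P_cx|\le C\varepsilon$. The last component of $Q$ gives
$$|\tilde x-x|\le C\varepsilon+\eta\big(|P_c'(x)|+|P_c'(\tilde x)|\big).$$
As $|P''|\le KN$ and $\eta$ is small, this yields $|\tilde x-x|\le C\varepsilon+K\eta\kappa$. Thus $|P'_c|\ge\kappa/2$ between $x$ and $\tilde x$. It follows that $|\tilde x-x|$ and $|\tilde Z-Z|$ are at most $C\varepsilon/\kappa$, and then that $|\tilde s-s|\le C\varepsilon/\kappa^2$. This proves the claim.

The visits to $J$ at times $-i,\dots,-1$ have return times with sum at most $i$. By (6), $\prod_{l=1}^i\kappa(q_{-l})\ge C^{-i}$. Iterating the one-step estimates proves **B**.

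**C. The diffeomorphism.** Let $\chi:\mathbf T\to[0,1]$ be smooth, supported in $\operatorname{int}J$, and equal to 1 near $J_0$. For $x\in J$ put $\iota(q)=(1,q)$, viewing $x$ as a real number. For small $\nu>0$, attach to each backward orbit the bounded solution of
$$w_{n+1}=\nu\big[\chi(x_n)\iota(q_n)+(1-\chi(x_n))w_n\big].\tag{10}$$
Explicitly,
$$w_0=\sum_{i\ge1}\nu^iu_i,\qquad u_i=\chi(x_{-i})\,\iota(q_{-i})\prod_{0<l<i}(1-\chi(x_{-l})).$$

If $x_0\in J$, then by **B** the term $u_i$ is a function of $q_0$ on a ball of radius $C^{-i}$, with $C^{k+1}$ norm at most $C^i$. Assign to $q_0$ the sum of the $k$-jets of the $\nu^iu_i$. For two points at distance $\varepsilon\in(C^{-n-1},C^{-n}]$, the first $n$ terms come from one and the same function. The other terms contribute $O((C\nu)^{n+1})=O(\nu\varepsilon^{k+1})$ when $\nu$ is small. Whitney's theorem gives a $C^k$ function $\psi$, of norm $O(\nu)$, having these jets. In particular $w_0=\psi(q_0)$ whenever $x_0\in J$.

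Write $w=(w^0,w^1)$, with $w^0$ real. Let $\beta$ be smooth, equal to 0 on $(-\infty,\frac12]$ and to 1 near 1. Put $B(w)=\beta(w^0)(Q-\mathrm{id})(w^1/w^0)$, and define $f=f_3f_2f_1$ by
$$f_1(q,w)=\big(q,\ w+\chi(x)(\iota(q)-\psi(q))\big),\qquad f_2(q,w)=(q+B(w),\ w),\qquad f_3(q,w)=(Sq,\ \nu w).$$
The maps $f_1,f_2$ are shears, hence diffeomorphisms.

At a point $(q_0,w_0)$, the map $f_1$ produces $\tilde w=\chi\iota+(1-\chi)w_0$. If $\chi=1$ near $x_0$, then $B(\tilde w)=Qq_0-q_0$. Otherwise $x_0$ is at a definite distance from $J_0$, and $Q$ is the identity near $q_0$. In that case $B$ vanishes near $\tilde w$, because either $\tilde w^0<\frac12$ or $\tilde w^1/\tilde w^0=q_0+O(\nu)$. In both cases $f(q_0,w_0)=(q_1,w_1)$.

This computation is valid near the point, and (10) also holds for the jets of $\psi$. Hence *from one visit to $J$ to the next, $Df^\tau$ maps the tangent plane to the graph of $\psi$ onto the tangent plane to that graph, acting there as $DG^\tau$.*

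It remains to extend $f$ to a closed manifold. The map $f_3$ embeds the solid torus $V=\{|Z|\le2,|s|\le1,|w|\le3\}$ in its interior. The shears are time-one maps of $C^k$ vector fields, which we cut off near $\partial V$. This changes nothing near the points used above.

Embed $V$ in the Euclidean space of its own dimension, so that the loop of differentials along the core circle is null-homotopic in the general linear group. The composition with $f_3$ has the same property, since $Df_3$ is triangular with positive diagonal. In dimension at least 4, two such embeddings are isotopic. By isotopy extension, $f_3$ extends to a diffeomorphism of the sphere, and so does $f$.

The map from $\hat\Sigma$ to the points $(q_0,w_0)$ is Lipschitz and equivariant. It is injective because $f$ is. We use it to identify $\hat\Sigma$ with a compact invariant set $\Lambda$ of $f$, carrying the exponentially mixing measure $\rho$. Leaves are graphs over $J$, uniformly $C^1$, and they lie in the graph of $\psi$.

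## 5. Exponents, tangencies and dimension.

At a point of $\Lambda$ over $J$, define the *normal part* of a tangent vector by $\mathbf n=\delta w-D\psi\,\delta q$. By the invariance just proved, its value at the next visit is $E\mathbf n$, for a matrix $E$.

To compute $E$, start from the vector $(0,\mathbf n)$. It arrives as $(DS^\tau DB\,\mathbf n,\ \nu^\tau\mathbf n)$. At the arrival point the terms $u_i$ with $i<\tau$ vanish identically, so the 2-jet of $\psi$ is $O((C\nu)^\tau)$. Therefore, as a function of the arrival point on a leaf,
$$\|E\|_{C^1}\le(C\nu)^\tau.\tag{11}$$
Splitting a vector into its tangential and normal parts also gives
$$\delta x_{n+1}=T'(x_n)\,\delta x_n+\phi_n,\tag{12}$$
where $\phi_n$ is $N$ times the $x$-component of $DB\,\mathbf n_n$ if $x_n\in J_0$, and is zero otherwise.

**A. Exponents.** By (11), the normal exponents are negative. The others are those of $DG$:
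$$\int\log|T'|\,d\rho\ge\log2,\qquad-\log4,\qquad\int\log(\eta|P'|)\,d\rho<0.$$
The first inequality follows from (5), and the integrals are finite by (6) and (8). Leaves contract exponentially in backward time, so they are arcs of unstable manifolds. Since $\rho$ is a superposition of standard measures over $J$, it is SRB.

**B. Dimension.** By (4), a ball of radius $4^{-2l}/C$ over $J$ determines the first $2l$ digits. By (9), the local dimension of $\rho$ is at least $\log(N/K)/\log16$. It is at most $1+d$, by Theorem F of [7]. Thus $d\ge m/4-K$, which proves Theorem 1(a) for large $m$.

**C. Tangencies.** The point $t=\frac13$ of a leaf is sent to $x=c+\frac12\in\Theta$. Near its further orbit, $f=f_3$. Its local stable manifold is therefore a piece of the hyperplane $x=c+\frac12$, and its expansion rate is $L=\log N$. The image of the leaf is a regular curve on which $x=c+\frac12-(t-\frac13)^2$. This is a quadratic tangency. The same holds at $t=\frac23$.

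These tangencies project along the stable direction to the law $\gamma$ of $c(\omega)$ over $J$, and to its translate by $\frac12$. The first $l$ digits of $c$ determine $\omega_2,\dots,\omega_{2l}$ up to $8^l$ choices. By (9), an interval of length $N^{-l}$ has $\gamma$-measure at most $C(8K/N)^l$. For large $N$ this gives $\gamma(I)\le C|I|^{\bar d}$. The assertion about angles is proved at the end of the next section.

## 6. Estimates of the susceptibility.

Let $A=A(x)\ge0$ be smooth, not identically zero, and supported in $J$. Let $\zeta(x)\ge0$ equal 1 near $t=\frac13$, and be supported where $p_c$ is quadratic and $|p_c'|\le\frac12$. Take $X=\zeta(x)\,\partial/\partial w^x$, where $w^x$ is the component of $w^1$ corresponding to $x$. Cut off both $A$ and $X$ away from $\Lambda$.

For the orbit of the vector $X$ we have $\delta x_0=0$ and $\phi_0=N\zeta(P'-1)$. For $j\ge1$, regard $\phi_j$ as a function of the point at time $j$. On each leaf it is supported in $J_0$, and by (11) its $C^1$ norm is at most $(C\nu)^j$.

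Along a leaf, $\partial x_n/\partial x_0=\prod_{i<n}T'(x_i)$. Solving (12), and using the invariance of $\rho$, we obtain
$$\Psi_n=\sum_{j=0}^{n-1}\int I_{n-j}(\phi_j)\,d\Pi,\qquad I_n(\phi)=\int_0^1\frac{\phi\,\sigma}{p'}\;\partial_t[A(x_n)]\,dt.\tag{13}$$
Here $\Pi$ is the measure, of mass $\rho(x\in J)>0$, which expresses $\rho$ over $J$ as a superposition of standard measures with densities $\sigma$.

**A. Upper bound.** Let $y$ be the displacement in $t$ from a critical point. If $|y|\le N^{(1-n)/2}/K$, then $x_1,\dots,x_n$ stay within $1/16$ of $\Theta$, so that $A(x_n)=0$. We may therefore integrate by parts. Near a critical point $|(\phi\sigma/p')'|\le C\|\phi\|_{C^1}y^{-2}$, and hence
$$I_n(\phi)=-\int A(x_n)\Big(\frac{\phi\sigma}{p'}\Big)'dt,\qquad|I_n(\phi)|\le C\|\phi\|_{C^1}N^{n/2}.\tag{14}$$
Thus $|\Psi_n|\le CN^{n/2}$, and the terms $j\ge1$ of (13) total at most $C\nu N^{n/2}$.

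**B. Lower bound.** Put $y=t-\frac13$. On the support of $\zeta$ we have $p'=-2y$, so that
$$\phi_0\sigma/p'=b(y)/y,\qquad b=N\zeta(1-p')\sigma/2.$$
The function $b$ is nonnegative, bounded in $C^1$, and at least $1/C$ near 0, uniformly over standard measures. By (14),
$$I_n(\phi_0)=\int A(x_n)\frac{b(y)}{y^2}\,dy-\int A(x_n)\frac{b'(y)}y\,dy.$$
The second integral is $O(n)$. The first has a nonnegative integrand, so *the contributions of different tangencies cannot cancel.*

Restrict the first integral to $y^2=uN^{1-n}$, with $0<u<1$. The points $x_1,\dots,x_{n-1}$ are then within $1/N$ of $\Theta$, and
$$x_n=N^{n-1}(c+\tfrac12)-u\mod1.$$
So $x_n$ runs once around the circle, and for large $n$ the integral is at least
$$C^{-1}N^{(n-1)/2}\int_0^1A(x_n)\,u^{-3/2}\,du\ \ge\ C^{-1}N^{(n-1)/2}\int_{\mathbf T}A.$$
Altogether,
$$\Psi_n\ge(C^{-1}-C\nu)N^{n/2}-Cn.$$
The constants do not depend on $\nu$. Choosing $\nu$ small gives the two-sided bound of Theorem 1(c). By Pringsheim's theorem, $z=N^{-1/2}$ is a singular point of $\Psi$.

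For $R<N^{1/2}$ and $M<\infty$, the pairs $(X,A)$ with $|\Psi_n|\le MR^n$ for all $n$ form a closed set in the $C^\infty$ topology. If it had an interior point, bilinearity would give $\Psi_n=O(R^n)$ for every pair, which we have just excluded. Baire's theorem completes the proof of (c).

**C. Angles.** Write $D_n=\prod_{i<n}T'(x_i)$. Consider points over $J$ at which $|T'(x_j)|\ge2^{-j}/C$ for all $j\ge1$. For $C$ large, they fill at least half of every branch of a standard measure. Indeed, the conditional probability that $|T'(x_j)|<\varepsilon$ is $O(\varepsilon)$, uniformly in $j$.

Since $|D_j|\ge1$ at return times, (11) and (12) show that at such points the linear form
$$\ell=\lim_n\frac{\delta x_n}{D_n}=\delta x_0+\sum_{j\ge0}\frac{\phi_j}{D_{j+1}}$$
is well defined, and that the terms $j\ge1$ have a bounded sum. The form $\ell$ vanishes on the stable space. It equals $\delta x_0$ on the tangent to the leaf, while $|\ell(X)|\ge1/(K|y|)-C$ near $t=\frac13$. The angle between the stable and unstable directions is therefore $O(|y|)$, on sets of positive measure with $|y|$ arbitrarily small. This completes the proof of Theorem 1. ∎

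## 7. Piles of tangencies in general position.

We now prove Theorem 2. Put
$$\hat\gamma(\eta)=\int e^{2\pi i\eta\cdot\xi}\gamma(d\xi),\qquad I(u)=\int\chi(y)e^{2\pi iuy^2}dy.$$
By stationary phase, $|u|^{1/2}|I(u)|\to|\chi(0)|/\sqrt2$ as $|u|\to\infty$. If $A_l$ are the Fourier coefficients of $A$, then (3) reads
$$\Psi^v_n=\sum_{l\ne0}2\pi il\lambda^nA_l\,I(l\lambda^n)\,\hat\gamma(l\lambda^nv).\tag{15}$$

**A.** For $0<\delta<d$, the measure $\gamma$ has finite $\delta$-energy. Equivalently, $\int|\hat\gamma(\eta)|^2|\eta|^{\delta-s}d\eta<\infty$ ([8], Chapter 12). On a shell $R^{-1}\le|v|\le R$ it follows that
$$\int|\hat\gamma(uv)|^2\,dv\le C|u|^{-\delta}.$$
By (15) and the rapid decay of $A_l$, the $L^2$ norm of $\Psi_n^v$ on the shell is at most $C\lambda^{n(1-\delta)/2}$. So $\sum|\Psi_n^vz^n|$ is finite for almost every $v$ when $|z|<\lambda^{(\delta-1)/2}$. Letting $\delta\to d$ and $R\to\infty$ proves (a).

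**B.** Let $\beta=2^{-1/d}<\frac12$. Attach to the finite binary words independent variables $U$, uniform on $[0,1]$. Let $\gamma$ be the image of the fair coin measure under
$$(\sigma_1,\sigma_2,\dots)\mapsto\sum_{j\ge1}\beta^j(\sigma_j+\varepsilon U_{\sigma_1\dots\sigma_j}).$$
For small $\varepsilon$, sequences which first differ at index $j$ have images at distance comparable to $\beta^j$. So $\gamma$ has the required regularity for every value of the $U$.

Fix $v\ne0$, put $u=\lambda^nv$, and for large $n$ choose $j$ with $\beta/20<|u|\beta^j\le1/20$. Then $2^j$ is comparable to $\lambda^{nd}$. Each of the $2^j$ clusters of generation $j$ has diameter at most $2\beta^j$, so the average of $e^{2\pi iu\xi}$ over it has modulus at least $\frac12$.

Condition on all the $U$ except those of generation $j$. For $A=\cos2\pi x$, formula (15) becomes
$$\Psi_n^v=2\pi\lambda^n|I(\lambda^n)|\,2^{-j}\sum_{|\sigma|=j}\varrho_\sigma\cos\big(\vartheta_\sigma+2\pi\varepsilon u\beta^jU_\sigma\big),$$
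with fixed phases $\vartheta_\sigma$ and fixed $\varrho_\sigma\in[\frac12,1]$. The summands are independent and bounded by 1, and their variances are bounded below. By the Berry–Esseen theorem, the sum has modulus at most $2^{j/2}n^{-2}$ with probability $O(n^{-2}+2^{-j/2})$. By Borel–Cantelli, almost surely
$$|\Psi_n^v|\ge C^{-1}n^{-2}\lambda^{n(1-d)/2}\qquad\text{for all large }n.$$
By Fubini's theorem, almost every $\gamma$ has this property for almost every $v$. Together with (a), this proves (b). ∎

## 8. Discussion.

Hölder continuity of the projected density controls its correlation with $A\circ f^n$. The coefficient $\Psi_n$, however, carries an additional factor $e^{nL}$. At frequency $e^{nL}$ the fold gives back a factor $e^{-nL/2}$, and the rest must come from cancellation between different tangencies. Theorem 1 shows that there may be no such cancellation, even with $\bar d$ close to 1. In Theorem 2(b) there is square root cancellation among $e^{ndL}$ clusters, which gives $e^{n(1-d)L/2}$. This agrees with (2) to first order at $d=0$, but places the transition at $d=1$.

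The diffeomorphisms of Theorem 1 have finite smoothness, act in high dimension, and are not generic. Their tangencies project to a set of dimension less than 1, whereas [12] assumes the value $\min(1,d)$. So we do not contradict the version of the conjecture in [12] which combines that assumption with $d>3/2$.

The measures of Theorem 2(b) do have projections of dimension $\min(1,d)$, but that theorem concerns the model (3). It suggests replacing both $1/2$ and $3/2$ by 1 in the conjecture. We have not proved this for typical diffeomorphisms, and we make no claim about the differentiability of $f\mapsto\rho$.
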